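# A short proof of the compactification theorem for polyptych lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escobar, Harada and Manon showed that a polytope in a polyptych lattice compactifies the spectrum of a detropicalization, with one boundary divisor for each defining half-space. We prove this in about a page, directly from the definitions, by computing the local ring along each boundary component. We then derive their other two main theorems, on the geometry and toric degenerations of the compactification, using a single leading-term lemma.

## 1. Introduction

The main results of [EHM] are three theorems about a scheme $X$ built from an algebra $A$ and a polytope $\mathcal P$.

- **Theorem A** says that $X$ compactifies $\operatorname{Spec}A$ and describes the boundary.
- **Theorem B** concerns Cohen–Macaulayness, normality and the Cox ring.
- **Theorem C** gives toric degenerations and Newton–Okounkov bodies.

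**Previous work.** The only proofs I know are the original ones, on which the later papers [CEHM, O, FH, EHM2] rely. To show that the boundary components have codimension one, [EHM] constructs full-rank valuations and applies Abhyankar's inequality (§6). It then passes to a product polyptych lattice and converts back to rank-one valuations (§7.1, Appendix A). Finally it compares dimensions in two flat degenerations (Theorem 7.11). Theorems B and C rest on the same constructions.

**What is new.**

1. Our proof of Theorem A (§3) uses no degeneration, dimension count, higher-rank valuation or adapted basis. It identifies the local rings along the boundary without assuming normality. It also verifies that the divisors are distinct, which [EHM] leaves implicit.
2. For Theorems B and C (§§4–5), one integer-valued valuation, already present in the data, produces the toric degeneration. The cited inputs are the three textbook facts listed in §4.
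3. The normality hypothesis in Theorem B turns out to be automatic for finitely generated $A$ (§6).

No lemma of [EHM] is assumed.

**Credit.** The valuations $v_p$, the primes $Q_i$ and the open set $D_+(t)$ below appear in [EHM]. The translation argument in Lemma 1 is adapted from their Lemma 3.7. The computation of the local ring is the classical argument for essential valuations of a Krull domain. Mondal [M] developed the general relation between valuations and components at infinity. Toric degeneration by a Rees algebra, and the lifting of properties from its special fibre, are standard [AB, An]. Lemma 2 is modelled on the multiplication of theta functions in [GHKK].

## 2. Definitions and statements

Throughout, $\mathbb K$ is an algebraically closed field. The definitions are those of [EHM].

**Polyptych lattices.** A finite polyptych lattice of rank $r\ge1$ is a set $\mathcal M$ with finitely many bijections $\pi_\alpha:\mathcal M\to M_\alpha\cong\mathbb Z^r$, called charts, whose transition maps are piecewise linear. The spaces $M_\alpha\otimes\mathbb R$ glue to a space $\mathcal M_{\mathbb R}$. Its topology and its multiplication by positive scalars do not depend on the chart.

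Write $m+_\alpha m'$ for the sum in the chart $\alpha$. The mutation fan $\Sigma(\mathcal M)$ is the complete rational fan of common domains of linearity of the transition maps. On each of its cones, all the sums $+_\alpha$ agree.

A *point* of $\mathcal M$ is a positively homogeneous function $p:\mathcal M\to\mathbb Z$ such that
$$p(m)+p(m')=\min_\alpha p(m+_\alpha m').\tag{1}$$
By (1), $p$ is additive on each cone of $\Sigma(\mathcal M)$ and superadditive in each chart. So it extends continuously to $\mathcal M_{\mathbb R}$, and in each chart it is the minimum of finitely many integral linear forms.

**Duality.** Fix a strict dual $\mathcal N$ of $\mathcal M$. This is a second polyptych lattice of rank $r$ with a pairing $\langle m,n\rangle$, extended to real elements. We use only the following axioms.

- The map $n\mapsto\langle\cdot,n\rangle$ is a bijection from $\mathcal N$ to the points of $\mathcal M$, and symmetrically.
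- For each chart $\alpha$ of $\mathcal M$, the $n\in\mathcal N_{\mathbb R}$ for which $\langle\cdot,n\rangle$ is linear in that chart form a full-dimensional cone $C_\alpha$ of $\Sigma(\mathcal N)$.

**Detropicalizations.** The idempotent semiring $S_{\mathcal M}$ consists of $\infty$ and the formal sums $\bigoplus_{m\in T}m$, for $T\subset\mathcal M$ finite and nonempty. Two sums are identified when their index sets lie in the same half-spaces $\{p\ge a\}$, with $p$ a point and $a\in\mathbb Z$. The product is $m\star m'=\bigoplus_\alpha(m+_\alpha m')$, and $x\ge y$ means $x\oplus y=y$.

A *detropicalization* is a Noetherian $\mathbb K$-domain $A$ of Krull dimension $r$, with a map $\mathfrak v:A\to S_{\mathcal M}$ whose image contains $\mathcal M$. The map satisfies
$$\mathfrak v(fg)=\mathfrak v(f)\star\mathfrak v(g),\qquad \mathfrak v(f+g)\ge\mathfrak v(f)\oplus\mathfrak v(g),\qquad \mathfrak v(cf)=\mathfrak v(f)\quad(c\in\mathbb K^*),$$
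and $\mathfrak v(f)=\infty$ exactly when $f=0$.

A *convex adapted basis* is a $\mathbb K$-basis of $A$ whose elements have values in $\mathcal M$, and for which $\mathfrak v(f)=\bigoplus_{m\in\operatorname{supp}f}m$. Here $\operatorname{supp}f$ denotes the finite set of values of the basis elements occurring in $f$. Fix $A$, $\mathfrak v$ and such a basis.

For a point $p$, the rule $\bigoplus_{m\in T}m\mapsto\min_Tp$ is well defined. It sends $\oplus$ to $\min$ and, by (1), sends $\star$ to $+$. Composing it with $\mathfrak v$ gives an ordinary valuation $v_p:A\to\mathbb Z\cup\{\infty\}$:
$$v_p(f)=\min_{m\in T}p(m)\qquad\text{whenever }\mathfrak v(f)=\bigoplus_{m\in T}m.\tag{2}$$

**The polytope.** For $1\le i\le\ell$, fix a nonzero point $p_i=\langle\cdot,n_i\rangle$ and an integer $a_i<0$. Put $v_i=v_{p_i}$ and $H_i=\{p_i\ge a_i\}\subset\mathcal M_{\mathbb R}$. As in [EHM], assume:

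- $\mathcal P=\bigcap_iH_i$ is compact;
- the $H_i$ are pairwise distinct;
- each $p_i$ is linear in some chart in which $\mathcal P\cap\{p_i=a_i\}$ is a facet of $\mathcal P$.

For $k\ge0$ let $k\mathcal P=\bigcap_i\{p_i\ge ka_i\}$. Compactness gives $0\mathcal P=\{0\}$.

The graded ring $R\subset A[t]$ is defined in [EHM] as follows. With $T$ as in (2), $ft^k$ lies in $R$ when
$$\min_T\langle\cdot,n\rangle\ge\min_{k\mathcal P}\langle\cdot,n\rangle\quad\text{for all }n\in\mathcal N_{\mathbb R}.$$
This holds if $T\subset k\mathcal P$, and taking $n=n_i$ gives the converse. Hence, for $k\ge0$,
$$ft^k\in R\iff T\subset k\mathcal P\iff v_i(f)\ge ka_i\ \text{ for all }i.\tag{3}$$
Put $X=\operatorname{Proj}R$.

**Theorem A.** *$\operatorname{Spec}A$ is a dense open subscheme of $X$. Its complement has exactly $\ell$ irreducible components $D_1,\dots,D_\ell$, each of codimension one. The local ring of $X$ at the generic point of $D_i$ is the discrete valuation ring of $v_i$.*

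**Theorem B.**

1. *If $A$ is finitely generated, then $X$ is projective and arithmetically Cohen–Macaulay: some ample divisor has a Cohen–Macaulay section ring.*
2. *If $A$ is normal, so is $X$.*
3. *If $A$ is a UFD, the $D_i$ generate $\operatorname{Cl}(X)$. If $A$ is also finitely generated, so is the Cox ring of $X$.*

As in [EHM], Cox rings are considered in characteristic zero, which is the convention of [ADHL].

For a chart $\alpha$ and an ordered basis $\rho_1,\dots,\rho_r\in C_\alpha$, [EHM] defines a valuation $ft^k\mapsto(\pi_\alpha(m),k)$ on $R$. Here $m$ is the element of $\operatorname{supp}f$ for which $(\langle m,\rho_j\rangle)_j$ is lexicographically least. (They first discard redundant terms of $\min_m\langle m,\cdot\rangle$. The least term is never redundant, because it is the only minimizer at $\sum_j\varepsilon^j\rho_j$ for small $\varepsilon>0$.) The Newton–Okounkov body is the closed convex hull of the resulting points $\pi_\alpha(m)/k$, for $k>0$.

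**Theorem C.** *Let $\alpha$ be a chart and $P=\pi_\alpha(\mathcal P)$.*

1. *If $A$ is finitely generated, there is a flat projective family over $\mathbb A^1$ which restricts to $X\times\mathbb G_m$ over $\mathbb G_m$, and whose fibre over $0$ is the toric variety of $P$.*
2. *For every choice of $\rho_1,\dots,\rho_r$, the Newton–Okounkov body is $P$.*

We do not need the assumption of [EHM] that $\mathcal P$ is integral in Theorem C.

**The words "finitely generated" lose nothing.** They are absent from B(1), B(3) and C(1) in [EHM]. However, the three assertions to which we attach them concern $X$ as a variety over $\mathbb K$. If $X$ is of finite type over $\mathbb K$, so is its open subset $\operatorname{Spec}A$. We therefore prove these assertions in every case in which they can hold.

The condition has to be stated because, contrary to [EHM, Proposition 7.15], it does not follow from the definitions. Take $\mathcal M=\mathbb Z$, $L=\mathbb K(y)$ and $A=L[x^{\pm1}]$, with $\mathfrak v$ the Newton polytope in $x$. Multiplying a $\mathbb K$-basis of $L$ by the powers of $x$ gives a convex adapted basis. Yet $\mathcal P=[-1,1]$ gives $X=\mathbb P^1_L$, which is not of finite type over $\mathbb K$. Oda [O] also works with finitely generated $A$.

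## 3. Proof of Theorem A

**Lemma 1.** *For each $i$ there are $m\in\mathcal M$ and an integer $k>0$ such that $p_i(m)=ka_i$ and $p_j(m)>ka_j$ for all $j\ne i$.*

*Proof.* Put $d_j=p_j/a_j$, so that $H_j=\{d_j\le1\}$. Suppose that $d_i=d_j$ on a nonempty open cone $O$, and choose $u\in O\cap\mathcal M$. For any $m\in\mathcal M$ and any large integer $N$, all the elements $m+_\alpha Nu=N(m/N+_\alpha u)$ lie in $O$. By (1),
$$d_i(m)=\max_\alpha d_i(m+_\alpha Nu)-d_i(Nu),$$
and likewise for $d_j$. So $d_i=d_j$ everywhere, whence $H_i=H_j$ and $i=j$. Thus for $j\ne i$ the closed cone $\{d_i=d_j\}$ is nowhere dense.

The cone over the facet $\mathcal P\cap\{d_i=1\}$ has nonempty interior. On that interior, $d_i>0$ and $d_i\ge d_j$ for all $j$. Hence the open cone
$$\{d_i>0\ \text{ and }\ d_i>d_j\text{ for all }j\ne i\}$$
is nonempty. Take a lattice element $m$ in it, scaled so that $k=d_i(m)$ is an integer. ∎

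*Proof of Theorem A.* For $f\in A$ and $k\in\mathbb Z$, put
$$w_i(ft^k)=v_i(f)-ka_i.$$
Each $w_i$ is additive on products, and $w_i(t)=|a_i|>0$. By (3), a homogeneous element of $A[t^{\pm1}]$ lies in $R$ exactly when its degree and all its values $w_i$ are nonnegative.

Take $(m,k)$ from Lemma 1, choose $f$ with $\mathfrak v(f)=m$, and set $g_i=ft^k$. Then $g_i\in R$ has positive degree, and
$$w_i(g_i)=0,\qquad w_j(g_i)>0\quad(j\ne i).\tag{4}$$

*The open set.* We have $t\in R$, and every $f\in A$ satisfies $ft^k\in R$ for large $k$. So $R[1/t]_0=A$, that is, $D_+(t)=\operatorname{Spec}A$. This open set is dense because $R$ is a domain.

*The components.* The homogeneous $h\in R$ with $w_i(h)>0$ span a homogeneous prime ideal $Q_i$ containing $t$. Since $g_i\notin Q_i$, this prime is a point of $X$. Let $D_i$ be its closure. For $j\ne i$ we have $g_i\in Q_j\setminus Q_i$, so $D_i\not\subset D_j$.

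Suppose that some $\mathfrak q\in X$ contains $t$ but contains no $Q_i$. Choose a homogeneous element outside $\mathfrak q$ in each of $R_+,Q_1,\dots,Q_\ell$, and let $h$ be their product. Then $h$ has positive degree and all $w_i(h)>0$, so $h^N/t\in R$ for large $N$. This forces $h\in\mathfrak q$, a contradiction. Hence the $D_i$ are exactly the irreducible components of $X\setminus D_+(t)$.

*The local rings.* The ring $\mathcal O_{X,Q_i}$ consists of the fractions $h/h'$, where $h,h'\in R$ are homogeneous of the same degree and $w_i(h')=0$. Such a fraction has $v_i(h/h')=w_i(h)\ge0$.

Conversely, let $f,f'\in A$ be nonzero, with $v_i(f)\ge v_i(f')=e$. Put
$$z=(f')^{|a_i|-1}\,t^{-e}\,g_i^N.$$
Then $w_i(z)=-e$, so $w_i(fz)\ge w_i(f'z)=0$. By (4), the degree of $z$ and all $w_j(z)$ with $j\ne i$ tend to infinity with $N$. For large $N$, both $fz$ and $f'z$ therefore lie in $R$, and $f/f'=fz/f'z\in\mathcal O_{X,Q_i}$.

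So $\mathcal O_{X,Q_i}$ is the valuation ring of $v_i$. This valuation is integer-valued, and it is nontrivial because $p_i\ne0$. Its ring has dimension one, so $D_i$ has codimension one. ∎

## 4. Leading terms

For Theorems B and C we use three standard facts.

**(F1)** If $\Lambda$ is the monoid of lattice points of a rational polyhedral cone, then $\Lambda$ is finitely generated (Gordan) and $\mathbb K[\Lambda]$ is Cohen–Macaulay (Hochster) [BH, §§6.1, 6.3].

**(F2)** Let $E$ be a finitely generated $\mathbb N$-graded algebra with $E_0=\mathbb K$. If $E/xE$ is Cohen–Macaulay for a homogeneous nonzerodivisor $x$ of positive degree, then so is $E$. Also, the quotient of a Cohen–Macaulay ring by a nonzerodivisor is Cohen–Macaulay [BH, §2.1].

**(F3)** If divisors $D_1,\dots,D_\ell$ generate the class group of a normal projective variety $X$, then its Cox ring is by construction a quotient of $\bigoplus_{c\in\mathbb Z^\ell}\Gamma(X,\mathcal O(\sum c_iD_i))$ [ADHL, §1.4].

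Fix a chart $\alpha$ and identify $\mathcal M$ with $M=M_\alpha$. Then $\mathcal P$ becomes a rational polytope $P$ with $0$ in its interior.

Choose linearly independent lattice elements $\rho_1,\dots,\rho_r\in C_\alpha$, and put $q_j=\langle\cdot,\rho_j\rangle$. Each $\langle m,\cdot\rangle$ is a point of $\mathcal N$, so it is additive on $C_\alpha$. Hence
$$\omega:=q_1+\dots+q_r=\langle\cdot,\rho_1+\dots+\rho_r\rangle.$$
Thus $q_1,\dots,q_r,\omega$ are all points of $\mathcal M$, and all are linear on $M$. The $q_j$ are linearly independent: a nontrivial integer relation, with its negative terms moved to the other side, would contradict the injectivity of $n\mapsto\langle\cdot,n\rangle$.

Let $A_m$ be the span of the basis elements with value $m$, so that $A=\bigoplus_{m\in M}A_m$ as a vector space.

**Lemma 2.** *Every $A_m$ is nonzero. If $f\in A_m$ and $f'\in A_{m'}$ are nonzero, then $m+m'\in\operatorname{supp}(ff')$, and every other $u\in\operatorname{supp}(ff')$ has $\omega(u)>\omega(m+m')$.*

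*Proof.* Suppose that $g\in A$ and $u_0\in M$ satisfy $v_q(g)=q(u_0)$ for $q=q_1,\dots,q_r,\omega$. By (2), every $u\in\operatorname{supp}g$ has $q_j(u)\ge q_j(u_0)$ for all $j$. Summing gives $\omega(u)\ge\omega(u_0)$, with equality only for $u=u_0$. Equality does occur, because $v_\omega(g)=\omega(u_0)$.

Apply this first to any $g$ with $\mathfrak v(g)=m$, taking $u_0=m$. Then apply it to $g=ff'$, taking $u_0=m+m'$. ∎

The Rees algebra of the valuation $v_\omega$ is
$$\widetilde A=\bigoplus_{j\in\mathbb Z}\{f:v_\omega(f)\ge j\}\,\tau^{-j}=\bigoplus_{m\in M}\tau^{-\omega(m)}A_m[\tau]\ \subset A[\tau^{\pm1}].$$
By Lemma 2, $G=\widetilde A/\tau\widetilde A$ is an $M$-graded ring with pieces $G_m\cong A_m\ne0$. A product of nonzero homogeneous elements of $G$ is nonzero.

For the rest of this section, $A$ is finitely generated.

**Lemma 3.** *$G\cong\mathbb K[M]$ as an $M$-graded algebra.*

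*Proof.* The transcendence degree of $A$ is $\dim A=r$. So any $r+1$ elements of $\widetilde A$ satisfy a nonzero polynomial relation over $\mathbb K[\tau]$. After dividing by a power of $\tau$, the relation is nonzero modulo $\tau$. Hence any $r+1$ elements of $G$ are algebraically dependent over $\mathbb K$.

Choose nonzero homogeneous $x_1,\dots,x_r\in G$ whose degrees form a basis of $M$, and let $y\in G_0$. Take a relation among $y,x_1,\dots,x_r$. One of its homogeneous components reads $\varphi(y)x_1^{e_1}\cdots x_r^{e_r}=0$, with $\varphi$ a nonzero polynomial. Thus $\varphi(y)=0$. So the domain $G_0$ is algebraic over $\mathbb K$, and $G_0=\mathbb K$.

Every nonzero $x\in G_m$ is now a unit, because $xG_{-m}$ is a nonzero subspace of $\mathbb K$. It follows that $G=\mathbb K[x_1^{\pm1},\dots,x_r^{\pm1}]$. ∎

Let $b_m\in A_m$ correspond to the monomial $x^m$, and put $\theta_m=\tau^{-\omega(m)}b_m$. The $\theta_m$ form a $\mathbb K[\tau]$-basis of $\widetilde A$. By Lemmas 2 and 3,
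$$\theta_m\theta_{m'}=\theta_{m+m'}+\sum_{\omega(u)>\omega(m+m')}\lambda_u\,\tau^{\omega(u)-\omega(m+m')}\,\theta_u\tag{5}$$
for scalars $\lambda_u\in\mathbb K$ depending on $m$ and $m'$.

**Lemma 4.** *Let $\sigma\subset M_{\mathbb R}\times\mathbb R^s$ be a rational polyhedral cone with bounded fibres over $\mathbb R^s$, and let $\Lambda$ be its monoid of lattice points. Suppose that the elements $b_mt^c$, for $(m,c)\in\Lambda$, span a subalgebra $B$ of $A[t_1^{\pm1},\dots,t_s^{\pm1}]$. Let $\widetilde B$ be the free $\mathbb K[\tau]$-module on the corresponding elements $\theta_mt^c$. Then $\widetilde B$ is a finitely generated algebra, and*
$$\widetilde B/\tau\widetilde B=\mathbb K[\Lambda],\qquad \widetilde B[1/\tau]=B[\tau^{\pm1}].$$
*In particular, $B=\widetilde B/(\tau-1)$ is finitely generated.*

*Proof.* The module $\widetilde B$ is the intersection of the rings $\widetilde A[t_1^{\pm1},\dots,t_s^{\pm1}]$ and $B[\tau^{\pm1}]$, so it is a ring. The first identity follows from (5), and the second from the definition of $\theta_m$.

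Choose finitely many generators of $\Lambda$, by (F1), and take the corresponding basis elements of $\widetilde B$. For $(m,c)\in\Lambda$, formula (5) shows that some monomial in these elements equals $\theta_mt^c$ plus a $\mathbb K[\tau]$-combination of elements $\theta_ut^c\in\widetilde B$ with $\omega(u)>\omega(m)$. For fixed $c$, only finitely many $u$ satisfy $(u,c)\in\Lambda$. By descending induction on $\omega(m)$, the chosen elements generate $\widetilde B$ over $\mathbb K[\tau]$. ∎

By (3), the lemma applies to $B=R$, with $\sigma$ the cone over $P\times\{1\}$. In particular $R$ is finitely generated, $R_0=\mathbb K$, and $X$ is projective.

## 5. Proofs of Theorems B and C

**C(1).** Grade $\widetilde R$ by the power of $t$. It is finitely generated, and it is free over its degree-zero part $\mathbb K[\tau]$. So $\operatorname{Proj}\widetilde R\to\mathbb A^1$ is projective and flat. By Lemma 4, it restricts to $X\times\mathbb G_m$ over $\tau\ne0$. Its fibre over $0$ is $\operatorname{Proj}\mathbb K[\Lambda]$, the toric variety of $P$. ∎

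**C(2).** The value of a nonzero $ft^k\in R$ is $(m,k)$ for some $m\in\operatorname{supp}f\subset kP$. Every $m\in kP\cap M$ occurs, because $A_m\ne0$ by Lemma 2. So the points $m/k$ are exactly the rational points of $P$, and these are dense in $P$. ∎

**B(1).** Regrade $\widetilde R$ by setting $\deg A=0$, $\deg\tau=1$ and $\deg t=N$, for an integer $N>\max_P\omega$. Then $\theta_mt^k$ has degree $Nk-\omega(m)$, which is positive unless $(m,k)=(0,0)$. The quotient $\widetilde R/\tau\widetilde R=\mathbb K[\Lambda]$ is Cohen–Macaulay by (F1). By (F2), so are $\widetilde R$ and $R=\widetilde R/(\tau-1)$. The same holds for each Veronese subring $R^{(d)}$, since it is the ring attached to $d\mathcal P$.

Choose $d$ so that $R^{(d)}$ is generated in degree one. Then $t^d$ cuts out a very ample Cartier divisor $D$, whose section ring contains $R^{(d)}$.

Conversely, let $f\in\Gamma(X,\mathcal O(kD))$. It is regular on $D_+(t)$, so $f\in A$. Near $Q_i$, the divisor $kD$ has equation $t^{dk}/h$ for some $h\in R_{dk}\setminus Q_i$. So $ft^{dk}/h\in\mathcal O_{X,Q_i}$, which gives $w_i(ft^{dk})\ge0$. This holds for all $i$, so $ft^{dk}\in R$. The section ring of $D$ is therefore the Cohen–Macaulay ring $R^{(d)}$. ∎

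**B(2).** The formula $w_i(\sum_kf_kt^k)=\min_kw_i(f_kt^k)$ defines the usual Gauss extension of $v_i$ to a valuation on $\operatorname{Frac}A[t]$. By (3), $R$ is the intersection of $A[t]$ with the valuation rings of the $w_i$. If $A$ is normal, all these rings are integrally closed in $\operatorname{Frac}A[t]$. Hence $R$ and $X$ are normal. ∎

**B(3).** Let $A$ be a UFD, so that $X$ is normal by B(2). A prime divisor other than the $D_i$ meets $\operatorname{Spec}A$ and is principal there. So the $D_i$ generate $\operatorname{Cl}(X)$.

Now let $A$ also be finitely generated. By (F3), it suffices to prove finite generation of
$$B=\bigoplus_{c\in\mathbb Z^\ell}\Gamma\Big(X,\mathcal O\big(\textstyle\sum_ic_iD_i\big)\Big)\,t^c.$$
By Theorem A, $v_i=e_i\operatorname{ord}_{D_i}$ for positive integers $e_i$. So the sections of degree $c$ are the $f\in A$ with $v_i(f)+e_ic_i\ge0$ for all $i$. By (2), $B$ is spanned by the $b_mt^c$ with
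$$p_i(m)+e_ic_i\ge0\qquad(1\le i\le\ell).$$
Each $p_i$ is a minimum of finitely many integral linear forms, so these inequalities define a rational polyhedral cone. Each of its fibres over $\mathbb R^\ell$ lies in a dilate of $P$, so is bounded. Lemma 4 shows that $B$ is finitely generated. ∎

## 6. Normality is automatic

This section is not needed for Theorems A–C. It applies the standard argument that normality lifts from an associated graded ring. For surfaces in characteristic zero, compare Oda's results on singularities [O].

**Proposition 5.** *If $A$ is finitely generated, then $R$, $X$ and $A$ are normal.*

*Proof.* Let $\sigma$ be the cone over $P\times\{1\}$ and $\Lambda$ its monoid of lattice points. Identify $M$ with $\mathbb Z^r$, and order the pairs $(m,k)$ lexicographically by $(-k,\omega(m),m)$. Only finitely many elements of $\Lambda$ exceed any given one. For nonzero $f\in R$, let $\nu(f)$ be the least $(m,k)$ such that $b_mt^k$ occurs in $f$. By (5) at $\tau=1$, we have $\nu(fg)=\nu(f)+\nu(g)$.

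Let $f,g\in R$ be nonzero, with $f/g$ integral over $R$. There is a nonzero $h\in R$ such that $h(f/g)^n\in R$ for all $n\ge0$. Hence $\nu(h)+n(\nu(f)-\nu(g))\in\sigma$ for all $n$. Since $\sigma$ is a closed cone, $(m,k):=\nu(f)-\nu(g)$ lies in $\Lambda$.

Replace $f$ by $f-\lambda b_mt^kg$, with $\lambda\in\mathbb K$ chosen to cancel the least term. This changes $f/g$ by an element of $R$, and either makes $f$ zero or increases $\nu(f)$. After finitely many steps $f=0$, so the original fraction lies in $R$.

Thus $R$ is normal. So are $X$ and its open subset $\operatorname{Spec}A$. ∎
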